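\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\K{{\mathbb K}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{A short construction of finite dimensional quadratic\\ semigroup algebras with the fewest relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A quadratic semigroup algebra is defined by relations of the forms $xy=0$ and $xy=uv$, where $x,y,u,v$ are generators. Iyudu and Shkarin proved that such an algebra with $n$ generators and $d$ relations can be finite dimensional exactly when $d>\frac{n^2+n}{4}$. We give a short proof of this theorem. Generators are adjoined two at a time, and one lemma reduces finite dimensionality to the nilpotency of the two new generators, which is checked in two lines. As a by-product, the lemma shows that $d>\frac{n^2}{4}$ relations suffice for general quadratic algebras over any field with more than two elements.
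\end{abstract}

\section{Introduction}

In what follows, $\K$ is any field, $\N=\{1,2,\dots\}$ and all algebras are associative and unital. We write $\K\langle X\rangle$ for the free $\K$-algebra on a finite set $X$. A {\it quadratic algebra} is a quotient $R=\K\langle X\rangle/(M)$, where $(M)$ is the ideal generated by a set $M$ of homogeneous elements of degree $2$, the {\it relations}. It is {\it $k$-step nilpotent} if all monomials of degree $k$ vanish in $R$. Since $R$ is graded, it is finite dimensional if and only if it is $k$-step nilpotent for some $k$.

By the Golod--Shafarevich inequality \cite{gosh}, a finite dimensional quadratic algebra with $n$ generators needs more than $\frac{n^2}{4}$ relations; see \cite{popo} for an account. Anick \cite{ani} raised the question of whether the inequality is attained. Wisliceny \cite{wis} showed that the constant $\frac14$ is the right one, by constructing finite dimensional algebras with $\bigl\lceil\frac{n^2+2n}{4}\bigr\rceil$ relations. His examples lie in the following class.

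\begin{definition}
A {\it semigroup relation} is an element $xy$ or $xy-uv$ of $\K\langle X\rangle$, where $x,y,u,v\in X$. An algebra defined by such relations is called a {\it quadratic semigroup algebra}.
\end{definition}

For this class, Iyudu and Shkarin \cite{IS} found the exact number of relations needed. One half of their answer is an easy count.

\begin{theorem}\label{lower}
If a quadratic semigroup algebra with $n$ generators and $d$ relations is finite dimensional, then $d>\frac{n^2+n}{4}$.
\end{theorem}

The other half is the main theorem of \cite{IS}, and our purpose is to simplify its proof.

\begin{theorem}\label{main}
For all $n,d\in\N$ with $d>\frac{n^2+n}{4}$, some quadratic semigroup algebra with $n$ generators and $d$ relations is finite dimensional.
\end{theorem}

The proof in \cite{IS}, the only earlier one known to us, works with Wisliceny's Quasierh\"ohungssysteme. It develops a theory of lexicographically minimal, tame and singular monomials, and then shows that a property stronger than finite dimensionality survives when four generators are adjoined. This involves a case analysis and a rewriting of a monomial of degree about $\frac{5n}{2}$.

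We keep from \cite{IS} the plan of induction, its two smallest algebras, and the device of trading an old monomial relation for a binomial one. We also keep the relations $zx=xa$ between new generators $a,z$ and old generators $x$, with the observation that they let an old relation act across a power of $a$ \cite[Lemmas~4.2 and~4.4]{IS}. There are two new ingredients. First, we count the old generators in a monomial instead of ordering monomials. This allows the old algebra to be any finite dimensional quadratic algebra, and leaves only the nilpotency of $a$ and $z$ to be verified. Second, we choose the remaining relations so that $a^4=z^6=0$ is immediate, whatever $n$ is.

The proof of Theorem~\ref{main} consists of Lemma~\ref{ext} and the induction in Section~\ref{s4}, and uses no outside results. The remarks after it contain an application of the lemma to general quadratic algebras.

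\section{Proof of Theorem~\ref{lower}}

For completeness we recall the argument of \cite{IS}. Let $R=\K\langle X\rangle/(M)$ be the algebra in question and let $x,y\in X$, possibly equal. One of $xy$, $yx$ occurs in a relation, for otherwise no power of $xy$ occurs in any element of $(M)$ and these powers are linearly independent in $R$. So the relations involve at least $\frac{n^2+n}{2}$ monomials. At least one relation is a single monomial, for otherwise sending every generator to $t$ maps $R$ onto $\K[t]$. Hence $2d-1\geq\frac{n^2+n}{2}$, and the theorem follows.

\section{The extension lemma}

\begin{lemma}\label{ext}
Let $\K\langle X\rangle/(M)$ be a $k$-step nilpotent quadratic algebra. Let $A$ be an algebra generated by $X$ and two more elements $a,z$, and let $B$ be the subalgebra generated by $a$ and $z$. Suppose that in $A$
$$
za=\lambda a^2\ \text{ for some }\lambda\in\K,\qquad
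zx-xa\in B\ \text{ for all }x\in X,\qquad
f\in B\ \text{ for all }f\in M.
$$
Then $A$ is spanned by the monomials
\begin{equation}\label{nf}
a^{i_0}x_1a^{i_1}x_2\cdots x_ma^{i_m}z^j\qquad(x_1,\dots,x_m\in X,\quad i_0,\dots,i_m,j\geq0)
\end{equation}
with $0\leq m<k$. In particular, if $a$ and $z$ are nilpotent, then $A$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $F_m\subseteq A$ be the span of the monomials with at most $m$ letters from $X$, and let $F_{-1}=0$. In a monomial with $m$ letters from $X$, we may replace $zx$ by $xa$, or conversely, without changing its coset modulo $F_{m-1}$. Each of the replacements $zx\to xa$ and $za\to\lambda a^2$ removes a letter $z$, and a monomial to which neither applies has the form (\ref{nf}). Thus the monomials (\ref{nf}) span $F_m$ modulo $F_{m-1}$. It remains to show that they lie in $F_{m-1}$ when $m\geq k$.

Fix $m\geq k$ and the exponents $i_0,\dots,i_m,j$. Let $T$ be the linear map from the degree $m$ component of $\K\langle X\rangle$ to $F_m/F_{m-1}$ which sends $x_1\cdots x_m$ to the coset of (\ref{nf}). By $k$-step nilpotency, this component is spanned by the elements $ufv$, where $f\in M$ and $u,v$ are monomials with $\deg u+\deg v=m-2$. The map $T$ inserts the same power $a^i$ in the middle of every term $xy$ of $f$, and we may replace $xa^iy$ by $z^ixy$. Therefore
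$$
T(ufv)=u'z^ifv'+F_{m-1},
$$
where the monomials $u'$ and $v'$ together have $m-2$ letters from $X$. Since $f\in B$, we have $u'z^ifv'\in F_{m-2}$. Hence $T=0$, as required.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s4}

The least integer exceeding $\frac{n^2+n}{4}$ is
$$
\delta_n=\begin{cases}
\frac{n^2+n}{4}+\frac12&\text{if }n\equiv1,2\pmod 4,\\[2pt]
\frac{n^2+n}{4}+1&\text{if }n\equiv3,0\pmod 4.
\end{cases}
$$
Thus $\delta_{n+2}-\delta_n$ equals $n+2$ in the first case and $n+1$ in the second. We construct, by induction, a set $M_n$ of $\delta_n$ semigroup relations on $n$ generators such that
\begin{itemize}\itemsep=0pt
\item[(a)] the algebra $R_n$ defined by $M_n$ is finite dimensional;
\item[(b)] $M_n$ contains a monomial $pq$ and, if $n\equiv3,0\pmod4$, a second monomial of the form $y^2$.
\end{itemize}

Take $M_1=\{x^2\}$ and $M_2=\{za,\ z^2-a^2\}$. The algebra $R_1$ is spanned by $1$ and $x$. The algebra $R_2$ is spanned by the monomials $a^iz^j$, and in it $a^3=z^2a=0$ and $z^3=za^2=0$. So (a) and (b) hold for $n=1,2$.

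Given $M_n$ on a set $X$, adjoin two new generators $a$ and $z$. To obtain $M_{n+2}$,
\begin{itemize}\itemsep=0pt
\item add the $n+1$ relations $za$ and $zx-xa$ for $x\in X$;
\item replace the relation $pq$ by $z^2-pq$;
\item if $n\equiv1,2\pmod4$, add the relation $a^2$; otherwise, replace the relation $y^2$ by $a^2-y^2$.
\end{itemize}
The number of relations grows by $n+2$ if $n\equiv1,2\pmod 4$ and by $n+1$ otherwise, so it becomes $\delta_{n+2}$. Property (b) is provided by $za$ and, when $n+2\equiv3,0\pmod4$, by $a^2$.

In $R_{n+2}$ we have $za=0$ and $zx=xa$ for $x\in X$, while every element of $M_n$ equals $0$, $z^2$ or $a^2$. By Lemma~\ref{ext}, property (a) follows once $a$ and $z$ are shown to be nilpotent. Either $a^2=0$, or $a^2=y^2$ and then
$$
a^4=y\,y^2\,y=ya^2y=z^2y^2=z^2a^2=0.
$$
So $a^4=0$ in both cases, and consequently
$$
z^6=z^4pq=pa^4q=0.
$$
This completes the induction and settles the case $d=\delta_n$.

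For larger $d$, add any further $d-\delta_n$ monomial relations, which replaces $R_n$ by a quotient. (They can be chosen to keep the relations linearly independent whenever $d\leq n^2$. For $d>n^2$ every list of relations is redundant, and we allow repetitions.) Theorem~\ref{main} is proved.

\bigskip

We end with some remarks, none of which is needed for the proof above.

\begin{remark}
Two steps starting from $M_1$ use both alternatives of the construction. They give the $\delta_5=8$ relations
\begin{gather*}
z_1x=xa_1,\qquad z_2x=xa_2,\qquad z_2a_1=a_1a_2,\qquad z_2z_1=z_1a_2,\\
z_1^2=x^2,\qquad z_2^2=z_1a_1,\qquad a_2^2=a_1^2,\qquad z_2a_2=0.
\end{gather*}
\end{remark}

\begin{remark}
If $R_n$ is $k$-step nilpotent, then Lemma~\ref{ext} and $a^4=z^6=0$ show that $R_{n+2}$ is spanned by monomials of degree at most $(k-1)+3k+5$. So $R_{n+2}$ is $(4k+5)$-step nilpotent, and by induction $R_n$ is $(2^{n+1}-2)$-step nilpotent. The bound given by the proof in \cite{IS} is superexponential: it is multiplied by about $\frac52n^2$ with every four generators.
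\end{remark}

Lemma~\ref{ext} is not restricted to semigroup relations. In \cite[Question~5.2]{IS5} it is asked whether every $d>\frac{n^2}{4}$ is enough for a general quadratic algebra to be finite dimensional. The lemma gives a positive answer, which appears to be new, over all fields but one. We make no claim about Anick's stronger conjecture on the whole Hilbert series.

\begin{proposition}\label{gen}
If $\K$ has more than two elements, then for every $n\in\N$ there is a finite dimensional quadratic $\K$-algebra with $n$ generators and $\bigl\lfloor\frac{n^2}{4}\bigr\rfloor+1$ relations.
\end{proposition}

\begin{proof}
We use induction, requiring also that one relation is the square of a generator $y$. For $n=1$ take $\{y^2\}$. For $n=2$ take $\{y^2,\ x^2-yx\}$. Here $xyx=x^3=yx^2=y^2x=0$, so the algebra is spanned by $1,x,y,xy,yx,yxy$.

Fix $\lambda\in\K\setminus\{0,-1\}$. To pass from $n$ to $n+2$, keep all the old relations, adjoin generators $a,z$, and impose
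$$
za=\lambda a^2,\qquad zy=ya+z^2,\qquad zx=xa\ \text{ for each old generator }x\neq y.
$$
These are $n+1=\frac{(n+2)^2-n^2}{4}$ new relations. By Lemma~\ref{ext}, it suffices to show that $a$ and $z$ are nilpotent. Induction on $r\geq1$ gives
\begin{equation}\label{zr}
z^ry=ya^r+c_ra^{r+1}+z^{r+1},\qquad\text{where }c_1=0\text{ and }c_{r+1}=\lambda c_r+\lambda^2.
\end{equation}
Since $y^2=0$, we have $yz^2y=y(zy-ya)y=0$. By (\ref{zr}) with $r=2$,
$$
0=yz^2ya=y(\lambda^2a^3+z^3)a=\lambda^2(1+\lambda)\,ya^4.
$$
Thus $ya^4=0$, and $\lambda^2a^6=z^2a^4=(zy-ya)a^4=0$. Now (\ref{zr}) with $r=5$ reads $z^5y=z^6$, whence $z^7=z^6y=z^5y^2=0$.
\end{proof}

\begin{question}
Does Proposition~$\ref{gen}$ hold over the field with two elements?
\end{question}

\end{document}
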